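\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds for the I/O complexity of\\ approximate $k$-nearest neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many blocks of $B$ points must be read to report $k$ $c$-approximate nearest neighbors among $n$ points in the indexability model. Goswami, Jacob and Pagh proved that polynomial space forces $\Omega(k)$ reads in Hamming space when $c<1+1/(4k)$, and asked about factors independent of $k$. We show the following.
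\begin{itemize}
\item Hamming space is hard for \emph{every} $c<3$. There is $\delta=\delta(c)>0$ such that, for all $k,B\le n^\delta$, an index of $n^{1+2\delta}$ blocks needs $k$ reads, already in dimension $O(\log n)$. The constant $3$ is optimal.
\item In $\ell_p$, $1\le p\le2$, the threshold is exactly $3^{1/p}$. Above it, $O(n\log n\lceil k/B\rceil)$ blocks allow $O(\lceil k/B\rceil)$ reads.
\item For $c=1+\eps$ with $\eps$ small, the optimal space for $\lceil k/\alpha\rceil$ reads in Hamming space is $n^{\Theta(\min\{\alpha,1/\eps^2\})}$ whenever $kB/\alpha\le n^{1-\Omega(1)}$.
\item In $\ell_\infty$ with $c<3$ and $k,B=n^{o(1)}$, the space lower bound for $k/\alpha$ reads improves from about $n^{\alpha/2}$ to the optimal $n^{(1-o(1))\alpha}$.
\end{itemize}
The first result uses codes of constant rate whose entrywise tensor powers have large distance, which we obtain from torsion points of a Drinfeld module. The upper bound for $\ell_p$ uses a fixed point argument.
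\end{abstract}

\section{Introduction}

A vector database that does not fit in memory stores its records on disk pages or spreads them over servers. A query asks for the records most similar to a given vector, and much of its cost lies in fetching them. Systems therefore try to place records that are retrieved together on the same page (see, e.g.,~\cite{Li}), and may store a record more than once. We ask how much replication, and how much approximation, are needed before such a layout helps in the worst case.

\paragraph{$k$-nearest neighbors}
Let $P$ be a set of $n$ points in a metric space, and let $r(q)$ be the distance from a query $q$ to its $k$th nearest point of $P$. In the $(c,k)$-NN problem, any $k$ distinct points of $P$ within distance $c\,r(q)$ of $q$ form a correct answer.

\paragraph{Models of computation}
We use the indexability model of Hellerstein et al.~\cite{HKMPS}, as adapted to approximation by Goswami, Jacob and Pagh~\cite{GJP}. Points are indivisible, a block holds $B$ of them, and a query pays one I/O for each block used in its answer. Finding the right blocks is free. The cost of a query thus lies between $\lceil k/B\rceil$ and $k$.

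\subsection{Our results}

Goswami et al.~\cite{GJP} show that query time $\lceil k/\alpha\rceil$ requires
\begin{equation}\label{eq:old}
\Omega\Bigl(\Bigl(\tfrac1{2e}\sqrt{n\alpha/(kB)}\Bigr)^{\alpha}\Bigr)
\end{equation}
blocks in dimension $O(k\log(n/k))$. This holds in $\ell_\infty$ for $c<3$, and in Hamming space for $c<1+1/(4k)$. They also give two schemes with query time $\lceil k/B\rceil$. One has $c=3$ and $n\lceil k/B\rceil$ blocks in any metric. The other has any fixed $c>1$ and polynomial space in Hamming space. Their main open problem is whether the Hamming lower bound extends to a factor $1+\Omega(1)$ independent of $k$.

In view of the second scheme, the factor must depend on the exponent of the space bound. This leaves two questions: how large can a hard factor be, and how fast does the exponent grow as $c\to1$? We answer both. Table~\ref{tab} gives an overview. Throughout, $k\le n$, $n\ge2$, $c\ge1$, and $\alpha$ is an integer with $1\le\alpha\le\min\{k,B\}$.

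\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
Metric & Factor & Dimension & Blocks & I/Os & Source\\\hline\hline
Hamming & $<1+\frac1{4k}$ & $O(k\log\frac nk)$ & $n^\sigma$ & $\Omega(k/\sigma)$ & \cite{GJP}\\
Hamming & $1+\Omega(1/\sqrt\sigma)$ & $O(\sigma\log n)$ & $n^\sigma$ & $\Omega(k/\sigma)$ & Thm.~\ref{thm:small}\\
Hamming & $<3$ & $O(\log n)$ & $n^{1+2\delta}$ & $k$ & Thm.~\ref{thm:three}\\
$\ell_\infty$ & $<3$ & $O(\sigma\log n)$ & $n^\sigma$ & $\Omega(k/\sigma)$ & Thm.~\ref{thm:linf}\\\hline
any & $3$ & any & $n\lceil k/B\rceil$ & $\lceil k/B\rceil$ & \cite{GJP}\\
$\ell_p$, $1\le p\le2$ & $>3^{1/p}$ & any & $O(n\log n\lceil k/B\rceil)$ & $O(\lceil k/B\rceil)$ & Thm.~\ref{thm:lp}\\
Hamming & $1+\eps$ & any & $n^{O(1/\eps^2)}$ & $\lceil k/B\rceil$ & Thm.~\ref{thm:upper}
\end{tabular}
\caption{Lower bounds (top) and upper bounds (bottom). The third row assumes $k,B\le n^\delta$. The other lower bounds assume $kB\le n^{1-\Omega(1)}$ and $\sigma\ge1$.}\label{tab}
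\end{table}

\begin{theorem}[Hamming lower bound, all factors below 3]\label{thm:three}
For every $c<3$ there is $\delta>0$ such that the following holds for all sufficiently large $n$ and all $k,B\le n^\delta$. There is a set of $n$ points in Hamming space of dimension $O_c(\log n)$ on which every indexing scheme for $(c,k)$-NN with at most $n^{1+2\delta}$ blocks has query time $k$.
\end{theorem}

\begin{theorem}[$\ell_p$ indexing scheme]\label{thm:lp}
Let $1\le p\le2$ and $c>3^{1/p}$. Every set of $n$ points in $\ell_p^d$ has an indexing scheme for $(c,k)$-NN with $O(n\log n\lceil k/B\rceil)$ blocks and query time $O(\lceil k/B\rceil)$. The constants depend only on $c$ and $p$.
\end{theorem}

\begin{theorem}[Hamming lower bound, factors near 1]\label{thm:small}
For every $\eta\in(0,1)$ there is a constant $C$ such that the following holds for every integer $1\le m\le\alpha$. There is a set of $n$ points in Hamming space of dimension at most $Cm\ln(en/m)$ on which every indexing scheme for $(c,k)$-NN with
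\[
c\le1+\frac1C\sqrt{\frac{\ln(n/k)}{m\ln(en/m)}}
\]
and query time at most $k/\alpha$ uses at least $\bigl(\frac{\alpha}{CB}(n/k)^{1-\eta}\bigr)^m$ blocks.
\end{theorem}

The matching upper bound is a quantitative form of \cite[Theorem~1.4]{GJP}, with the dependence on the dimension removed.

\begin{theorem}[Hamming indexing scheme]\label{thm:upper}
For $0<\eps\le1$, every set of $n$ points in Hamming or Euclidean space has an indexing scheme for $(1+\eps,k)$-NN with $n^{O(1/\eps^2)}$ blocks and query time $\lceil k/B\rceil$.
\end{theorem}

\begin{corollary}[Optimal tradeoff]\label{cor:tight}
Fix $\gamma\in(0,1)$. Let $n\ge n_0(\gamma)$, $0<\eps\le\eps_0(\gamma)$ and $kB/\alpha\le n^{1-\gamma}$. The worst-case number of blocks needed for $(1+\eps,k)$-NN in Hamming space with query time $\lceil k/\alpha\rceil$ is $n^{\Theta_\gamma(\min\{\alpha,1/\eps^2\})}$.
\end{corollary}

\begin{theorem}[L-infinity lower bound]\label{thm:linf}
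For every $\eta\in(0,1]$ there is a set of $n$ points in $\ell_\infty^d$, $d=O(\eta^{-2}\alpha\log(en/\alpha))$, on which every indexing scheme for $(c,k)$-NN with $c<3$ and query time at most $k/\alpha$ uses at least $\bigl(\frac{\alpha}{350B}(n/k)^{1-\eta}\bigr)^\alpha$ blocks.
\end{theorem}

\paragraph{Discussion.}
Theorem~\ref{thm:three} is false at $c=3$, where $n\lceil k/B\rceil\le n^{1+\delta}$ blocks give optimal query time. On $\{0,1\}^d$ the Hamming distance is $\|x-y\|_p^p$, so the theorem also holds in $\ell_p$ for $c<3^{1/p}$. Together with Theorem~\ref{thm:lp} this locates the threshold for $1\le p\le2$. In Euclidean space it is $\sqrt3$.

The lower bound in Corollary~\ref{cor:tight} uses dimension $O(\min\{\alpha,\eps^{-2}\}\log n)$. This is optimal, since $2^d\lceil k/B\rceil$ blocks can store the answer to every query.

For $k,B=n^{o(1)}$, the bound \eqref{eq:old} is $n^{(1/2-o(1))\alpha}$. Theorem~\ref{thm:linf} gives $n^{(1-\eta-o(1))\alpha}$, and $\eta$ may tend to zero. Storing all sets of at most $\alpha$ points gives query time $\lceil k/\alpha\rceil$ with $n^\alpha$ blocks. As in~\cite{GJP}, our upper bounds concern the layout only and do not include the cost of searching.

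\subsection{Related work}

\paragraph{Lower bounds based on indivisibility}
Counting the queries that one block can help is the standard approach in this model~\cite{HKMPS}. We know of no published improvement of the bounds in~\cite{GJP}. Our $\ell_\infty$ instance is the expander version, from~\cite{GJP}, of Indyk's reduction~\cite{Indyk}. The gain comes from a different query distribution.

\paragraph{Lower bounds on searching}
Andoni, Indyk and P\u{a}tra\c{s}cu~\cite{AIP} prove that deciding the $(1+\eps)$-approximate near neighbor problem with $t$ cell probes takes space $n^{\Omega(1/(t\eps^2))}$. Tradeoffs for constant factors appear in~\cite{ALRW}. Rubinstein~\cite{Rub} proves conditional hardness using algebraic geometry codes. These results measure the cost of finding a neighbor, which is zero in our model.

\paragraph{Codes}
The proof of Theorem~\ref{thm:three} draws on several earlier ideas. Its gadget is related to the locally dense codes of Dumer, Micciancio and Sudan~\cite{DMS}, and symmetric tensors were used to create a weight gap by Austrin and Khot~\cite{AK}. The Drinfeld modules we use are of the kind behind the towers of Bassa, Beelen, Garcia and Stichtenoth~\cite{BBGS}. Products of reciprocals of torsion points, with linear independence proved through the action of a $p$-group, come from Pink and Schieder~\cite{PS} and Pink~\cite{Pink}. Randriambololona~\cite{Ran} used Frobenius-twisted products to construct good binary codes with good squares. In a similar spirit, Goh and Hatami use algebraic integers to build incidence structures with cheap randomized protocols (see~\cite[Section~6]{AT}). We prove the coding statement that we need from basic facts on function fields.

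\paragraph{Upper bounds}
The Hamming scheme of~\cite{GJP} uses the dimension reduction of Kushilevitz, Ostrovsky and Rabani~\cite{KOR}, which already gives the exponent $O(1/\eps^2)$. We use the perceptron argument~\cite{Nov} instead.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains definitions and two general lemmas. Section~\ref{sec:euclid} proves Theorem~\ref{thm:lp}. Section~\ref{sec:lower} proves Theorems~\ref{thm:linf}, \ref{thm:small} and~\ref{thm:three}, in that order. Section~\ref{sec:ham} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:tight}.

\section{Preliminaries}\label{sec:prelim}

For each query $q$ fix a set $S(q)$ of $k$ nearest points of $P$. Let $N_c(q)$ be the set of points of $P$ within distance $c\,r(q)$ of $q$.

\begin{definition}[Indexing scheme]
An indexing scheme for $(c,k)$-NN is a family of subsets of $P$ of size at most $B$, called blocks, whose union contains at least $k$ points of $N_c(q)$ for every $q$. Its query time is the least $t$ such that, for every $q$, some $t$ or fewer blocks together contain $k$ points of $N_c(q)$.
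\end{definition}

We use the following consequence of Chebyshev's inequality. If $X$ is a sum of independent indicator variables with mean $\mu\ge4k$, then $\Pr[X<k]\le\mu/(\mu-k)^2\le4/9$, so
\begin{equation}\label{eq:cheb}
\Pr[X\ge k]\ge1/2 .
\end{equation}

\subsection{Approximate indexing schemes}

\begin{lemma}[Counting]\label{lem:count}
Let $q$ be a random query, let $W(q)\subseteq P$, and let $1\le m\le\alpha$. Suppose that $N_c(q)\subseteq W(q)$ with probability at least $g$, and that $\Pr[T\subseteq W(q)]\le\beta^m$ for every $m$-subset $T$ of $P$. Then query time at most $k/\alpha$ requires at least $g\,(\alpha/(eB\beta))^m$ blocks.
\end{lemma}
\begin{proof}
Whenever $N_c(q)\subseteq W(q)$, some block contains $\alpha$ points of $W(q)$, and hence $\binom\alpha m$ of its $m$-subsets. By Markov's inequality a fixed block does so with probability at most $\binom Bm\beta^m/\binom\alpha m\le(eB\beta/\alpha)^m$.
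\end{proof}

For the upper bounds we reduce the number of queries. Fix $\eps\in(0,1]$. Call $q$ \emph{easy} if $S(p)\subseteq N_{1+\eps}(q)$ for some $p\in P$, and \emph{hard} otherwise. Storing the $n$ sets $S(p)$ answers all easy queries. By the triangle inequality,
\begin{equation}\label{eq:hard}
\eps\,r(q)<r(p)\le2r(q)\qquad\text{for every hard $q$ and every }p\in S(q).
\end{equation}

\begin{lemma}[Representative queries]\label{lem:rep}
In a Hilbert space there is a set $Q_0$ of $n^{O(1/\eps^2)}$ hard queries such that every hard $q$ has some $q'\in Q_0$ with $N_c(q')\subseteq N_{c+\eps}(q)$ for all $c\in[1,3]$.
\end{lemma}
\begin{proof}
Given a hard $q$, choose $p\in S(q)$ and the integer $i$ for which $R=2^ir(p)$ satisfies $R/2<r(q)\le R$. By \eqref{eq:hard} there are $O(\log(2/\eps))$ possible values of $i$. Translate and scale so that $p=0$ and $R=1$. Then $\|q\|\le1$, and $Y=\{x\in P:\|x\|\le4\}$ contains $N_3(q)$.

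Put $\xi=\eps/100$ and start with $z=0$. While some $x\in Y$ has $|\langle q-z,x\rangle|>\xi$, add $\pm\xi x/16$ to $z$, using the sign of this inner product. Each step decreases $\|q-z\|^2$ by at least $\xi^2/16$, so there are at most $16/\xi^2$ steps. The \emph{type} of $q$ consists of $p$, $i$, the sequence of steps, and $\lfloor\|q\|^2/\xi\rfloor$. There are $n^{O(1/\eps^2)}$ types. Let $Q_0$ contain one hard query of each type that occurs.

If $q$ and $q'$ have the same type, their squared distances to any $x\in Y$ differ by at most $5\xi$. Hence $r(q')^2\le r(q)^2+5\xi$. Since $r(q)>1/2$, every $x\in N_c(q')$ satisfies
\[
\|q-x\|^2\le c^2r(q)^2+50\xi\le(c^2+2\eps)\,r(q)^2\le(c+\eps)^2r(q)^2.\qedhere
\]
\end{proof}

\section{An indexing scheme for Euclidean factors above $\sqrt3$}\label{sec:euclid}

The scheme attaches lists of $O(k)$ points to each data point. A query reads lists attached to a constant number of its nearest neighbors. We work in a Hilbert space, where the factor $\sqrt3$ comes from the following inequality.

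\begin{lemma}\label{lem:avg}
Let $(q,T)$ be a random pair with finite support, where $T$ is a set of $h\ge2$ points within distance $1$ of $q$. Let $(p,x)$ be a uniform ordered pair of distinct points of $T$. Conditionally on $p$, let $(q',T',x')$ be an independent copy of $(q,T,x)$. Then $\E\|q-x'\|^2\le3h/(h-1)$.
\end{lemma}
\begin{proof}
Let $z$ and $z'$ be the centroids of $T$ and $T'$, and let $\sigma^2=\E\|z-p\|^2$. Since $p$ is uniform in $T$, we have $\E\|q-z\|^2+\sigma^2=\E\|q-p\|^2\le1$. Put $u=\E[q-z\mid p]$ and $v=\E[z-p\mid p]$. Then $\E\|u\|^2\le1-\sigma^2$. By conditional independence and the inequality $-2\langle u+v,v\rangle\le\|u\|^2/2$,
\[
\E\|q-z'\|^2=\E\|q-p\|^2+\sigma^2-2\,\E\langle u+v,v\rangle\le1+\sigma^2+\tfrac12(1-\sigma^2)\le2 .
\]
Therefore $\E\,\frac1h\sum_{y\in T'}\|q-y\|^2=\E\|q-z'\|^2+\sigma^2\le3$. The claim follows because, given $(q,p,T')$, the point $x'$ is uniform in $T'\setminus\{p\}$.
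\end{proof}

So resampling from $p$ often gives an acceptable point. The difficulty is to obtain $k$ \emph{distinct} points. We choose the sets $T$ so that either the resampled point is spread over many values, or a few short lists already cover $S(q)$.

\begin{lemma}\label{lem:lists}
For every $\tau>3$ there is a constant $C$ with the following property. Let $Q$ be a finite nonempty set of queries with $r(q)\le1$, and let $X=\bigcup_{q\in Q}S(q)$. There are at most $2|X|$ lists, each of at most $Ck$ points of $P$, that serve at least $|Q|/C$ of the queries. Here $q$ is served if some $C$ or fewer lists together contain $k$ points within distance $\sqrt\tau$ of $q$.
\end{lemma}
\begin{proof}
Choose $h\ge2$ such that $3\xi:=1-\frac{3h}{(h-1)\tau}$ is positive, and let $K=\lceil4k/\xi\rceil$. If $k<h$, singleton lists suffice, so assume $k\ge h$.

Suppose each $q\in Q$ is assigned a distribution on the $h$-subsets of $S(q)$. Draw $q$ uniformly, draw $T$ from its distribution, and draw $p,x,x'$ as in Lemma~\ref{lem:avg}. Let $w(p,x)=w(x,p)$ be the probability of the pair $(p,x)$, and let $w(p)=\sum_xw(p,x)$. For an $h$-set $T$ define
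\[
\Phi_w(T)=\max\{Kw(p,x)-w(p): p,x\in T,\ p\ne x\}.
\]
Map each assignment to the set of assignments in which every $q$ uses only minimizers of $\Phi_w$ among the $h$-subsets of $S(q)$. This map is defined on a product of simplices, and its values are nonempty and convex. Its graph is closed because $\Phi_w$ depends continuously on the assignment. By Kakutani's theorem~\cite{Kak}, some assignment belongs to its own image. Fix this assignment.

Let $L_p=\{x:Kw(p,x)>w(p)\}$, so that $|L_p|<K$. Store the list $L_p\cup\{p\}$ for each $p\in X$. Call $q$ \emph{spread} if some $h$-subset $T$ of $S(q)$ has $\Phi_w(T)\le0$.

Suppose $q$ is not spread. Scan $S(q)$ in order of nondecreasing $w(\cdot)$, and select a point unless it lies in $L_p$ for a previously selected $p$. If $p$ is selected before $x$, then $Kw(p,x)\le w(p)\le w(x)$. Any $h$ selected points would thus have $\Phi_w\le0$. So fewer than $h$ points are selected, and their lists cover $S(q)$. We are therefore done if at least $\xi|Q|$ queries are not spread.

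Assume otherwise. A spread query uses only sets with $\Phi_w\le0$, so $\Pr[x'\in L_p]=\Pr[x\in L_p]\le\xi$. By Lemma~\ref{lem:avg} and Markov's inequality, $\Pr[\|q-x'\|^2\le\tau]\ge3\xi$. For $w(p)>0$ put
\[
\nu_p(y)=w(p,y)/w(p),\qquad Y(q,p)=\{y\in X\setminus L_p:\|q-y\|^2\le\tau\}.
\]
Given $(q,p)$, the point $x'$ has distribution $\nu_p$, so $\E\,\nu_p(Y(q,p))\ge2\xi$. Hence at least $\xi|Q|$ queries $q$ have some $p$ with $\nu_p(Y(q,p))\ge\xi$.

For each $p$ with $w(p)>0$, form a second list by including each $y\in X\setminus L_p$ independently with probability $K\nu_p(y)\le1$. Discard the list if it has more than $4K$ points, which happens with probability at most $1/4$. If $\nu_p(Y(q,p))\ge\xi$, then by \eqref{eq:cheb} the list is kept and contains $k$ points of $Y(q,p)$ with probability at least $1/4$. So some outcome serves at least $\xi|Q|/4$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
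For $1\le p\le2$, the metric $\|x-y\|_p^{p/2}$ on $\mathbb R^d$ embeds isometrically in a Hilbert space~\cite{Sch}. It therefore suffices to treat a Hilbert space and $\sqrt3<c\le2$.

Choose $c_0\in(\sqrt3,c)$ and $\tau\in(3,c_0^2)$. Put $\eps=c-c_0$ and $\kappa=c_0/\sqrt\tau>1$. Store $S(x)$ for every $x\in P$. By Lemma~\ref{lem:rep} it remains to answer the $n^{O(1)}$ queries of $Q_0$ with factor $c_0$.

Let $Q^{(i)}=\{q\in Q_0:\kappa^{i-1}<r(q)\le\kappa^i\}$ and $X_i=\bigcup_{q\in Q^{(i)}}S(q)$. By \eqref{eq:hard}, each point lies in $O(1)$ of the sets $X_i$. Scale by $\kappa^{-i}$ and apply Lemma~\ref{lem:lists} repeatedly to the unserved queries of $Q^{(i)}$. After $O(\log n)$ rounds all of them are served, by points within distance $\sqrt\tau\kappa^i<c_0r(q)$ in the original scale. In total there are $O(\log n)\sum_i|X_i|=O(n\log n)$ lists, and each occupies $O(\lceil k/B\rceil)$ blocks.
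\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Lower bound for the L-infinity metric}

The queries of~\cite{GJP} are built from $k$ chosen data points. We instead draw the query independently of the data. Expansion is then needed only for sets of size $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Assume $n\ge8k$, since otherwise the bound is less than $1$. Put
\[
\zeta=\eta/2,\quad a=\ln(n/k),\quad\Lambda=\ln(en/\alpha)\ge1+a,\quad w=\lceil5\Lambda/\zeta\rceil,\quad h=\lceil e^2\alpha/\zeta\rceil .
\]
The $d=wh$ coordinates form $w$ groups of size $h$. Each data point independently has a $1$ in one uniform coordinate of each group, and $0$ elsewhere.

Call the data set \emph{good} if its points are distinct and the supports of any $\alpha$ of them cover at least $(1-\zeta)\alpha w$ coordinates. Expose the $\alpha w$ choices of $\alpha$ fixed points one at a time. Each repeats an earlier choice with conditional probability at most $\alpha/h\le\zeta/e^2$. For $j=\lceil\zeta\alpha w\rceil$, the probability of at least $j$ repeats is at most $\binom{\alpha w}j(\zeta/e^2)^j\le e^{-j}\le e^{-5\alpha\Lambda}$. There are at most $e^{\alpha\Lambda}$ sets of $\alpha$ points. Some two points coincide with probability at most $n^2h^{-w}\le e^{-8\Lambda}$. So the data set fails to be good with probability at most $2e^{-4\Lambda}\le(k/n)^\zeta/16$.

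Let $Z$ contain each coordinate independently with probability $\pi=(8k/n)^{1/w}$. Let $q$ equal $1/2$ on $Z$ and $-1/2$ elsewhere, and let $W(q)$ be the set of data points supported in $Z$. These points are at distance $1/2$ from $q$, and all others are at distance $3/2$. Thus $|W(q)|\ge k$ implies $N_c(q)=W(q)$.

Given $Z$, the data points are supported in $Z$ independently, each with some probability $\rho(Z)$. We have $\E\rho=\pi^w=8k/n$. Since $1/\pi-1\le2a/w$,
\[
\frac{\E\rho^2}{(\E\rho)^2}=\Bigl(1+\frac{1-\pi}{\pi h}\Bigr)^w\le e^{2a/h}\le(n/k)^\zeta .
\]
By the Paley--Zygmund inequality, $\rho\ge4k/n$ with probability at least $(k/n)^\zeta/4$. By \eqref{eq:cheb}, at least $k$ points are supported in $Z$ with probability at least $(k/n)^\zeta/8$. Hence some good data set has $\Pr_q[|W(q)|\ge k]\ge(k/n)^\zeta/16$.

For this data set, any $\alpha$ points all lie in $W(q)$ with probability at most $(8k/n)^{(1-\zeta)\alpha}$. Lemma~\ref{lem:count} with $m=\alpha$ bounds the number of blocks from below by
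\[
\frac{(k/n)^\zeta}{16}\Bigl(\frac{\alpha(n/k)^{1-\zeta}}{8eB}\Bigr)^\alpha\ge\Bigl(\frac{\alpha(n/k)^{1-\eta}}{350B}\Bigr)^\alpha.\qedhere
\]
\end{proof}

\subsection{Lower bound for the Hamming metric: factors near 1}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $\zeta=\eta/7$, $a=\ln(n/k)$, $\Lambda=\ln(en/m)\ge a$ and $d=\lceil40m\Lambda/\zeta^2\rceil$. Note that $m\Lambda\ge\ln(en)$. We may assume that $a$ exceeds any given constant depending on $\eta$, since otherwise the bound is at most $1$ for large $C$. We work in $\{-1,1\}^d$, where the Hamming distance is $(d-\langle q,x\rangle)/2$. Draw the data points and the query independently and uniformly.

\emph{Small sets have short sums.} Call the data set \emph{good} if its points are distinct and every $m$-subset $T$ satisfies $\|\sum_{x\in T}x\|_2^2\le(1+\zeta)md$. The even moments of a sum $Y$ of $m$ random signs are at most those of a Gaussian of variance $m$. So $\E e^{\lambda Y^2/m}\le(1-2\lambda)^{-1/2}$ for $0\le\lambda<1/2$. Taking $1-2\lambda=1/(1+\zeta)$ shows that a fixed $T$ fails with probability at most
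\[
\bigl((1+\zeta)e^{-\zeta}\bigr)^{d/2}\le e^{-\zeta^2d/8}\le e^{-5m\Lambda}.
\]
The data set is thus good with probability at least $1-e^{-4m\Lambda}-n^22^{-d}\ge3/4$.

\emph{A typical query has $k$ close points.} Let $\omega=(1-\zeta)\sqrt{2a}$ and $\theta=\omega/\sqrt d\le\zeta/4$. If $d$ independent signs each have mean $\theta$, their sum $s$ lies in $[(\omega-2)\sqrt d,(\omega+2)\sqrt d]$ with probability at least $3/4$. On this event their likelihood ratio with respect to uniform signs is
\[
(1-\theta^2)^{d/2}e^{s\operatorname{artanh}\theta}\le e^{\omega^2/2+\theta^2\omega^2+3\omega}\le e^{(1-\zeta)a+3\sqrt{2a}},
\]
where we used $\operatorname{artanh}\theta\le\theta+\theta^3$. Let $\tau_1=(1-2\zeta)\sqrt{2ad}$. For large $a$ it follows that $\Pr_x[\langle q,x\rangle\ge\tau_1]\ge4e^{-a}=4k/n$. Let $G$ be the event that at least $k$ data points satisfy $\langle q,x\rangle\ge\tau_1$. By \eqref{eq:cheb} it has probability at least $1/2$, so some good data set has $\Pr_q[G]\ge1/4$. Fix this data set.

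\emph{Few queries accept a given $m$-set.} Let $\tau_2=(1-3\zeta)\sqrt{2ad}$ and $W(q)=\{x\in P:\langle q,x\rangle\ge\tau_2\}$. For large $C$,
\[
\frac{d-\tau_2}{d-\tau_1}\ge1+\zeta\sqrt{2a/d}\ge c ,
\]
so $G$ implies $N_c(q)\subseteq W(q)$. For an $m$-subset $T$, Hoeffding's inequality gives
\[
\Pr[T\subseteq W(q)]\le\Pr\Bigl[\Bigl\langle q,\sum_{x\in T}x\Bigr\rangle\ge m\tau_2\Bigr]\le\exp\Bigl(-\frac{(1-3\zeta)^2}{1+\zeta}\,ma\Bigr)\le(k/n)^{(1-\eta)m}.
\]
Lemma~\ref{lem:count} with $g=1/4$ completes the proof.
\end{proof}

\subsection{Lower bound for the Hamming metric: all factors below 3}

The queries will be the words of a linear code. A data point will be a codeword with one of $k$ fixed sets of positions erased. If the erased set has size $r$, the point is at distance $r$ from every codeword that agrees with it. We arrange that every other codeword disagrees with it in nearly $r$ unerased positions. Each disagreement costs $2$, which gives distance nearly $3r$. Many codewords agree with each point, so there are far more queries than points.

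To allow $k=n^{\Omega(1)}$ we need exponentially many erasure sets. They come from the next lemma. Regard $\F=\F_{2^b}$ as a vector space over $\F_2$, and take all tensor products over $\F_2$. For an $\F_2$-linear code $\cC\subseteq\F^M$, define its entrywise tensor power
\[
\cC^{\langle l\rangle}=\operatorname{span}_{\F_2}\bigl\{(a^{(1)}_i\otimes\dots\otimes a^{(l)}_i)_{i\in[M]}:a^{(1)},\dots,a^{(l)}\in\cC\bigr\}\subseteq(\F^{\otimes l})^M .
\]

\begin{lemma}[Codes with good tensor powers]\label{lem:code}
For every integer $h\ge1$ and every $\eta\in(0,1)$ there are integers $b\ge2$ and $\Delta\ge1$ with the following property. For every $M=\Delta2^j$, $j\ge0$, there is an $\F_2$-linear code $\cC\subseteq\F^M$ with $|\cC|=|\F|^{M/\Delta}$ such that, for $1\le l\le h$, every nonzero word of $\cC^{\langle l\rangle}$ has at most $\eta M$ zero entries.
\end{lemma}
\begin{proof}
We use Newton polygons, Frobenius automorphisms at unramified places, and the fact that a nonzero function has as many zeros as poles. See~\cite{Sti} for background on function fields. Choose $b\ge2$ with $4hb\,2^{-b/h}\le\eta$. Let $H=2^{b-1}$, let $K=\F(y)$ be the rational function field, and put
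\[
\phi(X)=X+yX^H+X^{2H}.
\]
The $N$th iterate $\phi^N$ is additive and monic over $\F[y]$, and has derivative $1$. Its roots form an $\F_2$-space $W_N$ of dimension $bN$. Let $K_1=K(W_1)$ and $\Delta=[K_1:K]$. Let $N$ be a large power of two, and let $L=K(W_N)$, a Galois extension of $K$.

The map $\phi^i$ identifies $W_{i+1}/W_i$ with $W_1$ and commutes with the Galois action. So $\operatorname{Gal}(L/K_1)$ acts trivially on all these quotients, and is a $2$-group.

\emph{Step 1: finite places.} The polynomial $\phi^N(X)/X$ is monic with constant term $1$. Hence every nonzero $x\in W_N$ is a unit at every finite place. In particular, distinct elements of $W_N$ have distinct residues, and the finite places are unramified in $L$. The Frobenius automorphism $\sigma$ at a place above $y=0$ satisfies
\[
\sigma(x)\equiv x^{2H}\equiv x+\phi(x)\qquad(x\in W_N).
\]
Both $\sigma(x)$ and $x+\phi(x)$ lie in $W_N$, so they are equal. Thus $\sigma=1+\phi$ on $W_N$, whichever place above $y=0$ was chosen. It is central in $\operatorname{Gal}(L/K)$ and fixes $K_1$. Also $\sigma^N=1+\phi^N=1$. Its fixed field $L^\sigma$ therefore satisfies $[L:L^\sigma]\le N$, and the place $y=0$ splits completely in $L^\sigma$.

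\emph{Step 2: infinite places.} Let $\deg$ be any extension of the degree function of $K$ to an algebraic closure. That is, $-\deg$ is a valuation and $\deg y=1$. If $x\ne0$ and $\deg x<-1/(H-1)$, then $\deg\phi(x)=\deg x$, so no iterate of $\phi$ vanishes at $x$. Hence
\begin{equation}\label{eq:pole}
\deg(1/x)\le1/(H-1)\qquad\text{for all nonzero }x\in W_N .
\end{equation}
The Newton polygon of $\phi$ gives a root $x_1$ of degree $1/H$. Suppose $-1/(H-1)<\deg x_i\le1/H$. Then the terms $x_i$ and $yX^H$ span an edge of the Newton polygon of $\phi(X)+x_i$. So this polynomial has a root $x_{i+1}$ of degree $(\deg x_i-1)/H$, which lies in the same interval. By induction, $x_N\in W_N$ has a degree whose reduced denominator is $H^N$. Thus $[L:K]\ge H^N$.

For large $N$, the $2$-group $\operatorname{Gal}(L^\sigma/K_1)$ consequently has order at least $H^N/(N\Delta)\ge2^j$. It then has a normal subgroup of index $2^j$. Let $E$ be the fixed field of that subgroup, and let $\Gamma=\operatorname{Gal}(E/K_1)$. We have $|\Gamma|=2^j$ and $[E:K]=M$. By Step~1, $E$ has $M$ places above $y=0$, all with residue field $\F$.

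\emph{Step 3: many functions with few poles.} Let $\cL(\theta)$ be the set of $f\in L$ that are integral over $\F[y]$ and satisfy $\deg f\le\theta$ for every extension of $\deg$. This is a Galois-invariant $\F$-space, and $\cL(\theta)\cL(\theta')\subseteq\cL(\theta+\theta')$. The pole divisor of $y$ in $E$ has degree $M$. So a nonzero $f\in E\cap\cL(\theta)$ vanishes at no more than $\theta M$ of our $M$ places. From now on let $\theta=b/(H-1)\le4b\,2^{-b}<1$.

Let $v_1,\dots,v_b$ be a basis of $W_1$. Let $\Omega$ be the set of tuples $(X_1,\dots,X_b)$ with $\phi^{N-1}(X_i)=v_i$ for all $i$. The reciprocals of the roots of $\phi^{N-1}(X)+v_i$ sum to $1/v_i$, the ratio of its two lowest coefficients. Therefore
\begin{equation}\label{eq:trace}
\sum_{(X_1,\dots,X_b)\in\Omega}\frac1{X_1\cdots X_b}=\frac1{v_1\cdots v_b}\ne0 .
\end{equation}
For each tuple and each $0\le t<N$, the elements $\phi^t(X_1),\dots,\phi^t(X_b)$ give a basis of $W_{N-t}/W_{N-t-1}$. So each tuple generates $L$ over $K$, and $\operatorname{Gal}(L/K_1)$ acts freely on $\Omega$. The left side of \eqref{eq:trace} is thus a sum of traces from $L$ to $K_1$, one for each orbit. It follows that some $z_0=1/(X_1\cdots X_b)$ has nonzero trace. By Step~1 and \eqref{eq:pole}, $z_0\in\cL(\theta)$. Hence $z=\operatorname{Tr}_{L/E}z_0$ lies in $E\cap\cL(\theta)$, and $\sum_{g\in\Gamma}g(z)\ne0$.

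The $2^j$ conjugates $g(z)$ are linearly independent over $\F$. Indeed, their linear relations form a left ideal of the group algebra $\F[\Gamma]$. A nonzero module for a $2$-group in characteristic $2$ has a nonzero fixed vector. So a nonzero left ideal contains $\sum_{g\in\Gamma}g$, and this element is not a relation.

Let $Z\subseteq E\cap\cL(\theta)$ be the $\F$-span of the conjugates. Let $\cC$ consist of the evaluations of the functions in $Z$ at the $M$ places. Evaluation is injective since $\theta<1$, so $|\cC|=|\F|^{2^j}$.

\emph{Step 4: tensor powers.} For $t\in(\mathbb Z/b)^l$ define an $\F_2$-linear map $\mu_t:\F^{\otimes l}\to\F$ by
\[
\mu_t(x_1\otimes\dots\otimes x_l)=x_1^{2^{t_1}}\cdots x_l^{2^{t_l}} .
\]
Every $\F_2$-linear functional on $\F$ is an $\F$-combination of the maps $x\mapsto x^{2^i}$. So the maps $\mu_t$ have no common nonzero kernel element.

Let $u\in\cC^{\langle l\rangle}$ be nonzero, and choose $t$ such that the word $(\mu_t(u_i))_{i\in[M]}$ is nonzero. Adding the same residue to all of $t_1,\dots,t_l$ applies an automorphism of $\F$ to this word, so it stays nonzero. Any $l$ residues modulo $b$ leave a cyclic gap of length at least $b/l$. We may therefore assume $0\le t_1,\dots,t_l\le b-b/l$.

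The word is now the evaluation of a sum of products $f_1^{2^{t_1}}\cdots f_l^{2^{t_l}}$ with $f_1,\dots,f_l\in Z$. This is a nonzero function in $E\cap\cL(l\,2^{b-b/l}\theta)$. It vanishes at no more than $4lb\,2^{-b/l}M\le\eta M$ of the places, and it vanishes wherever $u_i=0$.
\end{proof}

\begin{lemma}[Erasure sets]\label{lem:erase}
Let $h\ge2$ and $\beta=2^{-h}$. Let $\cC\subseteq\F^M$ be given by Lemma~\ref{lem:code} with parameters $h+2$ and $\beta^2$. There are an index set $J$ of size $2^{bh}M$, an $\F_2$-linear code $U\subseteq\F^J$ with $|U|\le2^{b^{h+1}M}$, and sets $A_a\subseteq J$ for $a\in\cC\setminus\{0\}$, such that the following holds. Let $V_a$ be the space of words of $U$ that vanish outside $A_a$. Then:
\begin{enumerate}
\item[(i)] $\beta|J|\le|A_a|\le(1+\beta)\beta|J|$;
\item[(ii)] every $u\in U\setminus V_a$ has at least $(1-2\beta)\beta|J|$ nonzero entries outside $A_a$;
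\item[(iii)] $|V_a|\ge|\cC|$, and $V_a\cap V_{a'}=\{0\}$ for $a\ne a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\subseteq\cC^{\langle h+1\rangle}$ be spanned by the words $(w_i\otimes a_i^{\otimes h})_{i\in[M]}$ with $w,a\in\cC$. Its dimension is at most $b^{h+1}M$. Let $\F^\vee$ be the $\F_2$-dual of $\F$. Each entry $u_i$ of a word $u\in U$ is a \emph{symmetric} multilinear map $(\F^\vee)^h\to\F$. For a spanning word this map is $w_i\lambda_1(a_i)\cdots\lambda_h(a_i)$. Listing the values $u_i(\lambda_1,\dots,\lambda_h)$ identifies $U$ with a code on $J=[M]\times(\F^\vee)^h$. Define
\[
A_a=\{(i,\lambda_1,\dots,\lambda_h): a_i=0\ \text{ or }\ \lambda_1(a_i)=\dots=\lambda_h(a_i)=1\}.
\]
At most $\beta^2M$ entries of $a$ vanish, which gives (i).

For (ii), associate with $u\in U$ the word $D\in\cC^{\langle h+2\rangle}$ defined by
\begin{align*}
D_i(\mu,\lambda_1,\dots,\lambda_h)&=\mu(a_i)\,u_i(\lambda_1,\lambda_2,\dots,\lambda_h)+\lambda_1(a_i)\,u_i(\mu,\lambda_2,\dots,\lambda_h)\\
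&=u_i\bigl(\mu(a_i)\lambda_1+\lambda_1(a_i)\mu,\ \lambda_2,\dots,\lambda_h\bigr).
\end{align*}
If $a_i=0$ then $D_i=0$. If $a_i\ne0$, the first argument in the last expression ranges over the hyperplane $a_i^\perp=\{\lambda:\lambda(a_i)=0\}$. In that case $D_i=0$ if and only if $u_i$ vanishes whenever its first argument is in $a_i^\perp$. By symmetry the same is true of each other argument. Hence $u\in V_a$ if and only if $D=0$.

Let $u\notin V_a$. Then $D_i\ne0$ for at least $(1-\beta^2)M$ indices $i$. Fix such an $i$ and choose $\lambda_1,\dots,\lambda_h$ uniformly. With probability $1-\beta$, some $\lambda_l$ lies in $a_i^\perp$, so that the position is outside $A_a$. Condition on the least such $l$. The arguments are still independent. Those before $l$ are uniform on the affine hyperplane $\F^\vee\setminus a_i^\perp$, which spans $\F^\vee$. The argument $\lambda_l$ is uniform on $a_i^\perp$, and those after $l$ are uniform on $\F^\vee$.

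For each of these three distributions, a linear map that is nonzero on the span of the support takes a nonzero value with probability at least $1/2$. The restriction of $u_i$ to $\lambda_l\in a_i^\perp$ is nonzero. Fixing the arguments one at a time, we find that $u_i(\lambda_1,\dots,\lambda_h)\ne0$ with conditional probability at least $2^{-h}=\beta$. Since $(1-\beta^2)(1-\beta)\ge1-2\beta$, this proves (ii).

For (iii), the linear map $w\mapsto(w_i\otimes a_i^{\otimes h})_i$ sends $\cC$ into $V_a$. It is injective because any two nonzero words of $\cC$ have a common nonzero position. Finally, suppose $0\ne u\in V_a\cap V_{a'}$. Since $4\beta^2<1$, there is an $i$ at which $u_i$, $a_i$, $a_i'$ and $a_i+a'_i$ are all nonzero. Then $u_i$ vanishes when its first argument lies in either of the distinct hyperplanes $a_i^\perp$ and $(a'_i)^\perp$. These span $\F^\vee$, so $u_i=0$, a contradiction.
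\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{Parameters.} Choose $h\ge2$ so that $\beta=2^{-h}$ satisfies $3-4\beta>c(1+\beta)$. Let $b$ and $\Delta$ be the constants of Lemma~\ref{lem:code} for $h+2$ and $\beta^2$. Put
\[
\gamma=\frac1{\Delta b^{h+1}}\le\frac18,\qquad\delta=\frac{\gamma^2}{16}.
\]
Let $M=\Delta2^j$ be largest with $2^{b^{h+1}M}\le n^{\gamma/4}$, and apply Lemma~\ref{lem:erase}. Then $2^{b^{h+1}M}>n^{\gamma/8}$ and $|\cC|\ge2^{M/\Delta}=(2^{b^{h+1}M})^\gamma$. Hence
\[
|U|\le n^{\gamma/4},\qquad|\cC|\ge|U|^\gamma,\qquad|\cC|>n^{2\delta}\ge k .
\]
Fix a set $\mathcal A$ of $k$ nonzero words of $\cC$. Let $R=|U|/|\cC|$. By (iii), $R\ge|\cC|$. Let $m$ be the largest integer with $kR^m\le n$. Then $1\le m\le1/(2\delta)$ and $R^m>n/(kR)\ge n^{1-\gamma/2}$. Therefore
\begin{equation}\label{eq:many}
|U|^m=R^m|\cC|^m\ge R^{m(1+\gamma)}\ge n^{(1-\gamma/2)(1+\gamma)}\ge n^{1+4\delta}.
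\end{equation}

\emph{The instance.} View each $u\in U^m$ as a word of length $|J|$ over the alphabet $\F^m$. Replace each symbol by its indicator vector to get a query $q_u\in\{0,1\}^{J\times\F^m}$. For $a\in\mathcal A$, let $p_{a,u}$ be obtained from $q_u$ by setting to zero the indicator vectors at the positions in $A_a$. This point depends only on $a$ and the coset $u+V_a^m$, so there are at most $kR^m\le n$ such points. By (iii) the sets $A_a$ are distinct, so different $a$ give different points.

To have exactly $n$ points, append $3|J|+\lceil\log_2n\rceil$ zero coordinates to all these points and queries. Add dummy points that have ones in the first $3|J|$ new coordinates and distinct labels in the others. The dimension is $O_c(M+\log n)=O_c(\log n)$.

\emph{Distances.} The distance between $q_u$ and $p_{a,v}$ is
\[
|A_a|+2\,\bigl|\{i\in J\setminus A_a:u(i)\ne v(i)\}\bigr| .
\]
If $u-v\in V_a^m$, then $p_{a,v}=p_{a,u}$, and by (i) the distance is at most $(1+\beta)\beta|J|$. Otherwise (i) and (ii) show that it is at least $(3-4\beta)\beta|J|$. Dummy points are farther still. By the choice of $\beta$,
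\[
N_c(q_u)=\{p_{a,u}:a\in\mathcal A\},
\]
a set of exactly $k$ points.

\emph{Counting.} If $N_c(q_u)$ and $N_c(q_v)$ share two points, then $u-v\in V_a^m\cap V_{a'}^m$ for some $a\ne a'$, so $u=v$. A query answered with fewer than $k$ blocks has two of its $k$ points in one block. Thus $s$ blocks can answer at most $s\binom B2$ of the queries $q_u$ with fewer than $k$ I/Os. For $s\le n^{1+2\delta}$ and $B\le n^\delta$, this is at most half of them, by \eqref{eq:many}.
\end{proof}

\section{Hamming metric indexing scheme}\label{sec:ham}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In Euclidean space, store $S(x)$ in $\lceil k/B\rceil\le n$ blocks for every $x\in P\cup Q_0$, with $Q_0$ from Lemma~\ref{lem:rep}. An easy query is answered by $S(p)$ for some $p\in P$. A hard query $q$ is answered by $S(q')\subseteq N_1(q')\subseteq N_{1+\eps}(q)$, where $q'$ is its representative. Hamming distance on $\{0,1\}^d$ is squared Euclidean distance and $(1+\eps/3)^2\le1+\eps$, so the Hamming case follows.
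\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the upper bound, use either Theorem~\ref{thm:upper} or the at most $n^\alpha$ nonempty subsets of $P$ of size at most $\alpha$.

For the lower bound, let $\alpha'=\max\{1,\lfloor\alpha/2\rfloor\}$. Then $\alpha'\ge\alpha/3$ and $\lceil k/\alpha\rceil\le k/\alpha'$. Let $C$ be the constant of Theorem~\ref{thm:small} for $\eta=\gamma/2$, and put
\[
m=\min\bigl\{\alpha',\lfloor\gamma/(2C^2\eps^2)\rfloor\bigr\}.
\]
This is at least $1$ for small $\eps$. Since $\alpha\le B$ we have $k\le n^{1-\gamma}$, so $\ln(n/k)/\ln(en/m)\ge\gamma/2$. Thus Theorem~\ref{thm:small} applies with $\alpha'$ and $c=1+\eps$. It gives at least $(n^{\gamma/2}/(3C))^m\ge n^{\gamma m/4}$ blocks for large $n$.
\end{proof}

\section{Conclusion and open problems}

In Hamming space, the factor $3$ that the triangle inequality gives in every metric cannot be lowered without a polynomial increase in space, even to save a single I/O. In Euclidean space the corresponding threshold is $\sqrt3$. As the factor $1+\eps$ approaches $1$, the space exponent grows like $1/\eps^2$.

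We have not determined the exact exponent for a given factor. Corollary~\ref{cor:tight} fixes it only up to a constant, and the $\delta$ in Theorem~\ref{thm:three} is very small. The behavior at $c=3^{1/p}$ for $1<p\le2$ is also open, as is the threshold for $2<p<\infty$. Finally, all our lower bounds assume indivisibility, and we do not know whether Theorem~\ref{thm:three} survives when blocks may hold arbitrary encodings of the records.

\end{document}
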